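\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheo}{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\me}{\mathrm{me}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Maximally entangled states and small Bell inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that general entangled states outperform maximally entangled states, of any dimension, by a factor of at most $20\sqrt n$ in a bipartite Bell inequality with $n$ outputs. We construct explicit inequalities with polynomially many inputs for which this factor is $n^{1/2-\eps}$, and with $n^{O(\log\log n)}$ inputs for which it has order at least $\sqrt n/\log n$. Earlier unbounded separations used exponentially many inputs.
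\end{abstract}

\maketitle

\section*{Introduction}

Bell inequalities compare the correlations produced by local measurements on a quantum state with those produced by shared randomness. They are basic tools in quantum cryptography and in the theory of interactive proofs. Their quantitative study is closely tied to tensor norms and operator spaces \cite{JPPVW}, and \cite{PV} gives an account of the subject. A recurring question is which states are needed for a large violation. For correlation inequalities with two outputs, Tsirelson \cite{Ts} showed that maximally entangled states are optimal. They also produce the nearly optimal violations of \cite{BRSW}. In general, however, they are not optimal, even when their dimension is unrestricted \cite{LVB,VW}.

Junge and Palazuelos \cite{JP} discovered that the loss can be unbounded. Let $\omega^*(M)$ be the quantum value of a Bell functional $M$ and let $\omega_\me(M)$ be its value over maximally entangled states of all dimensions. They found functionals with $n+1$ outputs and $2^{n^2}$ inputs for which $\omega^*(M)/\omega_\me(M)$ is at least of order $\sqrt n/\log n$. Regev \cite{Re} lowered the number of inputs to $2^n/n$, and asked whether the much smaller random functionals of \cite{JP} display the same phenomenon. In both examples the separation is less than the logarithm of the size of the inequality. In the other direction, comparison with the classical value gives an upper bound of order $n$ \cite{JP}. This leaves two problems: to find the correct power of $n$, and to decide whether inequalities of polynomial size can exhibit a polynomial separation. We solve both. Logarithms are taken in base $2$.

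\begin{maintheo}
Let $n\ge4$ be a power of $2$. Every Bell functional with $n$ outputs satisfies $\omega^*(M)\le 20\sqrt n\,\omega_\me(M)$. Conversely, there are explicit Bell functionals with $n$ outputs and
\begin{itemize}
\item[\textbf{i)}] at most $n^{1/\eps}$ inputs, with $\omega^*(M)/\omega_\me(M)\ge c_\eps\, n^{1/2-\eps}$, for any $0<\eps<\frac12$;
\item[\textbf{ii)}] at most $n^{C\log\log n}$ inputs, with $\omega^*(M)/\omega_\me(M)\ge c\sqrt n/\log n$.
\end{itemize}
Both lower bounds are reached with a state of local dimension $n$.
\end{maintheo}

Let us explain why the number of inputs is an issue. When the competitor is classical, one can discard most inputs at random and take a union bound over deterministic strategies. Strategies based on maximally entangled states form a family of unbounded dimension, and this argument is not available. We need instead estimates for matrix-valued sums which hold for all coefficients at once and do not involve the size of the matrices.

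Our first construction is algebraic. Let $\F$ be the field with $n=2^m$ elements and let $\chi:\F\to\{\pm1\}$ be a nontrivial additive character. Given an integer $r\ge2$, an input $x=(x_2,\dots,x_r)\in\F^{r-1}$ and an output $a\in\F$, put
$$v_{x,a}(z)=\chi\big(az+x_2z^3+x_3z^5+\dots+x_rz^{2r-1}\big).$$

\begin{theoA}
The Bell functional with $N=n^{r-1}$ inputs and $n$ outputs given by
$$M_{x,y}^{a,b}=\frac1{N^2}\sum_{z\in\F\setminus\{0\}}v_{x,a}(z)\,v_{y,b}(z)$$
satisfies $\omega^*(M)\ge\sqrt{n-1}$ and $\omega_\me(M)\le 2r\,n^{1/r}$.
\end{theoA}

For $r=4$ the separation is of order at least $N^{1/12}$, to be compared with $\sqrt{\log N}/\log\log N$ in \cite{Re}. The form of the functional and the state which violates it come from \cite{JP}. Measurement bases obtained from cosets of the Hadamard code appear in \cite{BRSW,Re}. The new point is the bound for $\omega_\me$. A change of density, which is where traciality is used, reduces it to a tail estimate for sums $\sum_zv(z)Y_z$ with $\sum_zY_z^2\le1$. That estimate only needs moments of order $2r$.

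The choice $r=\log n$ gives the separation $\sqrt n/\log n$ with $n^{\log n}$ inputs. To do better we shorten the sum $\sum_zv(z)Y_z$ in stages, using more independence as the number of terms decreases. This scheme is due to Kane, Meka and Nelson \cite{KMN} for scalar coefficients. With matrix coefficients, a spectral truncation at each stage replaces the removal of a bad event.

\begin{theoB}
For $n=2^m\ge4$ there is an explicit Bell functional with $n$ outputs and at most $n^{114\log\log n}$ inputs such that
$$\omega^*(M)\ge\tfrac14\sqrt{n-1}\qquad\text{and}\qquad\omega_\me(M)\le18\log n .$$
\end{theoB}

Our last result shows that the exponent $\frac12$ cannot be improved, either in the number of outputs or in the dimension. We write $\omega_\psi(M)$ for the value of $M$ over a fixed state $\psi$.

\begin{theoC}
Let $M$ be a Bell functional with $K_A$ and $K_B$ outputs and any number of inputs.
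\begin{itemize}
\item[\textbf{i)}] We have $\omega^*(M)\le20\,(K_AK_B)^{1/4}\,\omega_\me(M)$.
\item[\textbf{ii)}] If $\psi$ has Schmidt coefficients $\alpha=(\alpha_1,\dots,\alpha_d)$, then
$$\omega_\psi(M)\le15\,\|\alpha\|_\infty\|\alpha\|_1\,\omega_\me(M)\le15\sqrt d\,\omega_\me(M).$$
\end{itemize}
\end{theoC}

The first inequality in ii) is sharp up to a factor $\log d$ for every state, see Corollary \ref{spread}. Some questions are not decided here. A factor $\log n$ remains between Theorems B and C, and we do not know the best exponent in terms of the number of inputs alone. As for the random functionals of \cite{JP}, we prove in Proposition \ref{random} that they give a polynomial separation once they have $n^{3/2+\eps}$ inputs. The case of exactly $n$ inputs, which is the literal form of Regev's question, remains open.

Section \ref{S1} contains the change of density and the resulting criterion. Theorems A and B are proved in Section \ref{S2}, and Theorem C in Section \ref{S3}.

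\subsection*{Background and notation}

A Bell functional is a finite real array $M=(M_{x,y}^{a,b})$ indexed by inputs $x,y$ and outputs $a,b$. It acts on arrays $P$ by $\langle M,P\rangle=\sum M_{x,y}^{a,b}P(a,b|x,y)$. A \emph{measurement family} consists of positive matrices $E_x^a$ with $\sum_aE_x^a=1$ for each $x$. If we only have $\sum_aE_x^a\le1$, we call it a \emph{partial} family. For a unit vector $\psi\in\C^d\otimes\C^d$, the value $\omega_\psi(M)$ is the supremum of $|\langle M,P\rangle|$ over the correlations
$$P(a,b|x,y)=\langle\psi,(E_x^a\otimes F_y^b)\psi\rangle$$
given by measurement families, and $\omega^*(M)=\sup_\psi\omega_\psi(M)$. Mixed states give nothing more, by convexity. We write $\psi=\sum_i\alpha_i\,\delta_i\otimes\delta_i$ with Schmidt coefficients $\alpha_i\ge0$, and regard $\alpha$ as a diagonal matrix. After transposing the $F_y^b$ we have $P(a,b|x,y)=\tr(\alpha E_x^a\alpha F_y^b)$.

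Let $\tau$ be the normalized trace on the matrix algebra $\mathrm M_D$. Then $\omega_\me(M)$ is the supremum of
$$\Big|\sum_{x,y,a,b}M_{x,y}^{a,b}\,\tau(E_x^aF_y^b)\Big|$$
over all $D$ and all measurement families in $\mathrm M_D$. The same supremum over partial families is denoted by $\|M\|_\me$, so that $\omega_\me(M)\le\|M\|_\me$.

For a random matrix $G$ we set $\|G\|_p=(\E\,\tau|G|^p)^{1/p}$. Random signs are always uniformly distributed. We use the noncommutative Khintchine inequality \cite{LP} with Buchholz's constant \cite{Bu}: for self-adjoint $Y_j\in\mathrm M_D$, independent signs $\epsilon_j$ and any integer $r\ge1$,
\begin{equation}\tag{Kh}\label{Kh}
\E\,\tau\Big[\Big(\sum_j\epsilon_jY_j\Big)^{2r}\Big]\le(2r-1)!!\;\tau\Big[\Big(\sum_jY_j^2\Big)^r\Big]\le r^r\,\tau\Big[\Big(\sum_jY_j^2\Big)^r\Big].
\end{equation}
The left side is the mean of a polynomial of degree $2r$ in the signs, so \eqref{Kh} also holds for $2r$-wise independent signs. Even moments are exploited in a similar way in the theory of noncommutative $\Lambda(p)$-sets \cite{Ha}.

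\section{A change of density}\label{S1}

The factorization below is of a type familiar from work on Khintchine inequalities, see \cite{Ca,PR}. We give a short proof with the constants that we need.

\begin{lemma}\label{factor}
Let $X_1,\dots,X_k\in\mathrm M_D$ be self-adjoint and let $\eta>0$. There are a positive definite matrix $h$ and self-adjoint matrices $Y_z$ such that
$$X_z=hY_z+Y_zh,\qquad\sum_zY_z^2\le1,\qquad\tau(h^2)\le\frac12\sum_z\tau(X_z^2)+\eta .$$
\end{lemma}

\begin{proof}
For $h$ positive definite, $J_h(Y)=hY+Yh$ is a positive definite operator on the real Hilbert space of self-adjoint matrices. Consider
$$\Phi(h)=\tau(h)+\eta\,\tau(h^{-1})+\frac12\sum_z\tau\big(X_zJ_h^{-1}(X_z)\big).$$
The last term is nonnegative, so $\Phi(h)\to\infty$ when an eigenvalue of $h$ tends to $0$ or to $\infty$. Hence $\Phi$ attains its minimum at some $h$. Put $Y_z=J_h^{-1}(X_z)$. The derivative of $\Phi$ at $h$ in a self-adjoint direction $g$ is
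$$\tau(g)-\eta\,\tau(gh^{-2})-\frac12\sum_z\tau\big(Y_z(gY_z+Y_zg)\big)=\tau\Big[g\Big(1-\eta h^{-2}-\sum_zY_z^2\Big)\Big].$$
It vanishes for all $g$, and therefore $\sum_zY_z^2=1-\eta h^{-2}\le1$. Since $\tau(hY_zhY_z)\ge0$,
$$\sum_z\tau(X_z^2)=2\sum_z\tau(hY_zhY_z)+2\tau\Big(h^2\sum_zY_z^2\Big)\ge2\tau(h^2)-2\eta.\qedhere$$
\end{proof}

Let $Z$ be a finite set and let $v_{x,a}\in\R^Z$, where $x$ takes $N$ values and $a$ takes $n$ values. We regard $v$ as a random vector by choosing $(x,a)$ uniformly. The associated Bell functional is
$$(M_v)_{x,y}^{a,b}=N^{-2}\langle v_{x,a},v_{y,b}\rangle .$$
For a self-adjoint random matrix $G$ on the same probability space, define
$$[G]_n=\sup\Big\{\big(n\,\E\,\tau(EG^2)\big)^{1/2}\ \Big|\ 0\le E\le1,\ \E\,\tau(E)\le1/n\Big\},$$
where $E$ runs over random matrices. As $\E\,\tau(EG^2)=\|GE^{1/2}\|_2^2$, this quantity satisfies the triangle inequality. If $r'$ is conjugate to $r\ge1$, each admissible $E$ has $\|E\|_{r'}\le n^{-1/r'}$. Thus H\"older's inequality gives
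\begin{equation}\label{holder}
[G]_n^2\le n^{1/r}\|G\|_{2r}^2 .
\end{equation}
Finally, let $\Lambda(v)$ be the supremum of $\big[\sum_zv(z)Y_z\big]_n^2$ over all $D$ and all self-adjoint $Y_z\in\mathrm M_D$ with $\sum_zY_z^2\le1$.

\begin{proposition}\label{criterion}
We have $\|M_v\|_\me\le2\Lambda(v)$.
\end{proposition}

\begin{proof}
Regard a partial family $E_x^a$ as a random matrix $E$. Then $0\le E\le1$ and $n\,\E E\le1$. Set
\begin{equation}\label{Xz}
X_z=\frac1N\sum_{x,a}v_{x,a}(z)E_x^a=n\,\E\big[v(z)E\big].
\end{equation}
If $X_z'$ is defined in the same way from a second partial family, the value of $M_v$ on this pair is $\sum_z\tau(X_zX_z')$. By the Cauchy--Schwarz inequality, it is enough to bound $V=\sum_z\tau(X_z^2)$ by $2\Lambda(v)$.

Take $h$ and $Y_z$ from Lemma \ref{factor} and let $G=\sum_zv(z)Y_z$. Then
\begin{align*}
V&=\sum_z\tau\big(X_z(hY_z+Y_zh)\big)=2n\operatorname{Re}\E\,\tau\big(E^{1/2}h\cdot GE^{1/2}\big)\\
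&\le2\big(n\,\E\,\tau(Eh^2)\big)^{1/2}\big(n\,\E\,\tau(EG^2)\big)^{1/2}\le2\,\tau(h^2)^{1/2}\Lambda(v)^{1/2}.
\end{align*}
Hence $V^2\le(2V+4\eta)\Lambda(v)$, and we let $\eta\to0$.
\end{proof}

The lower bounds for $\omega^*$ follow the computation in \cite{JP}. Suppose that both parties use the same family of real symmetric matrices $E_x^a$, with rows and columns indexed by $\{0\}\sqcup Z$, on the state $\psi=\sum_s\alpha_s\,\delta_s\otimes\delta_s$. With $X_z$ as in \eqref{Xz}, the resulting correlation satisfies
\begin{equation}\label{value}
\langle M_v,P\rangle=\sum_{z\in Z}\sum_{s,t}\alpha_s\alpha_t\,X_z(s,t)^2\ge2\alpha_0\sum_{z\in Z}\alpha_z\,X_z(0,z)^2 .
\end{equation}

\begin{lemma}\label{lower}
Let $Z=\F\setminus\{0\}$ and $v_{x,a}(z)=\chi(az)w_x(z)$ for $a\in\F$. Assume that $\E|w(z)|\ge\gamma$ for all $z\in Z$. Then every state $\psi=\sum_{s\in\F}\alpha_s\,\delta_s\otimes\delta_s$ satisfies
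$$\omega_\psi(M_v)\ge2\gamma^2\alpha_0\sum_{z\ne0}\alpha_z .$$
In particular $\omega^*(M_v)\ge\gamma^2\sqrt{n-1}$.
\end{lemma}

\begin{proof}
Let $\sigma_x(z)\in\{\pm1\}$ be a sign of $w_x(z)$ and let $\sigma_x(0)=1$. For each $x$, the vectors $n^{-1/2}(\chi(as)\sigma_x(s))_{s\in\F}$, $a\in\F$, form an orthonormal basis. Let $E_x^a$ be the corresponding rank one projections. Then $X_z(0,z)=\E|w(z)|$ and \eqref{value} applies. For the last assertion take $\alpha_0=2^{-1/2}$ and $\alpha_z=(2n-2)^{-1/2}$.
\end{proof}

\section{Small Bell inequalities}\label{S2}

\subsection{Limited independence}

We recall the construction of signs with limited independence from BCH codes \cite{ABI}.

\begin{lemma}\label{bch}
The signs $v(z)$, $z\in\F\setminus\{0\}$, of Theorem A are $2r$-wise independent. Consequently, for all $k,r\ge1$ there are $k$ signs which are $2r$-wise independent on a uniform probability space with at most $(2k)^r$ points.
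\end{lemma}

\begin{proof}
Let $T\subset\F\setminus\{0\}$ with $1\le|T|\le2r$. The mean of $\prod_{z\in T}v(z)$ is zero unless $\sum_{z\in T}z^j=0$ for all odd $j<2r$. In that case, squaring shows that the same holds for all $1\le j\le2r$. This is impossible, since the Vandermonde matrix $(z^j)_{z\in T,\,1\le j\le|T|}$ is invertible. The argument also covers $r=1$. For the second assertion take a field with $k<|\F|\le2k$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Lemma \ref{lower} applies with $\gamma=1$. On the other hand, Lemma \ref{bch}, \eqref{Kh} and \eqref{holder} give $\Lambda(v)\le r\,n^{1/r}$. By Proposition \ref{criterion},
\begin{equation}\label{thmA}
\omega_\me(M)\le\|M\|_\me\le2r\,n^{1/r}.\qedhere
\end{equation}
\end{proof}

Coudron and Harrow \cite{CH} showed that maximally entangled states and a bounded amount of communication simulate any quantum correlation within a fixed error. For exact simulation, the communication must be proportional to the length of the inputs.

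\begin{corollary}
For every $m$ there is a quantum correlation with inputs of $3m$ bits and outputs of $m$ bits whose exact simulation by a maximally entangled state, shared randomness and two-way classical communication requires at least $m/4-4$ bits.
\end{corollary}

\begin{proof}
Let $P$ be the correlation of Lemma \ref{lower} for the functional of Theorem A with $r=4$. Suppose that $c$ bits suffice, and fix the shared randomness. The probability of a given transcript together with the outputs $a,b$ has the form $\tau(E_x^aF_y^b)$, for partial families depending on the transcript. Summing over the transcripts and averaging, we find $\sqrt{n-1}\le\langle M,P\rangle\le2^c\|M\|_\me\le2^{c+3}n^{1/4}$.
\end{proof}

Exact independence is not essential, and the method applies to the random functionals of \cite{JP} as well. Choose all the $v_{x,a}(z)$, for $x\le N$ and $a,z\le n$, as independent signs. Add to $M_v$ an output $n+1$ with zero coefficients.

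\begin{proposition}\label{random}
Fix $r\ge2$ and let $N\le n^r$. With probability tending to $1$ as $n\to\infty$,
$$\omega^*(M_v)\ge c\sqrt n\qquad\text{and}\qquad\omega_\me(M_v)\le C_r\Big(n+\frac{n^r\log n}N\Big)^{1/r}.$$
In particular, if $N=\lceil n^{3/2+\eps}\rceil$ with $0<\eps\le\frac12$, the ratio is at least $c\,(n^\eps/\log n)^{1/3}$.
\end{proposition}

\begin{proof}
An $n\times n$ matrix of independent signs has norm $O(\sqrt n)$ with probability at least $1-2e^{-n}$, see \cite[Theorem 4.4.5]{Ve}. So with high probability the vectors $\xi_{x,a}=(1,v_{x,a})\in\R^{n+1}$ satisfy $\sum_a\xi_{x,a}\xi_{x,a}^{\mathsf T}\le Cn$ for every $x$. Take $E_x^a=\xi_{x,a}\xi_{x,a}^{\mathsf T}/(Cn)$ and complete the family with the extra output. Then $X_z(0,z)=1/C$, and \eqref{value} gives the first estimate, as in \cite{JP}.

Let $\phi(\epsilon)\in\R^W$ list the Walsh functions of degree at most $r$ at $\epsilon\in\{\pm1\}^n$, so that $n\le W\le(n+1)^r$. The $Nn$ positive matrices $\phi(v_{x,a})\phi(v_{x,a})^{\mathsf T}$ are independent, with norm $W$ and mean $1$. By the matrix Chernoff bound \cite[Theorem 1.1]{Tr}, their sum has norm at least $t\ge Nn$ with probability at most $W(eNn/t)^{t/W}$. Therefore, with probability at least $1-1/W$, their average has norm at most
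$$B=e^2+\frac{2W\ln W}{Nn}.$$
In that case, the average of $\|f(v_{x,a})\|^2$ over $(x,a)$ is at most $B$ times the average of $\|f\|^2$ over $\{\pm1\}^n$, for every polynomial $f$ of degree at most $r$ with values in a Hilbert space. Applying this to $f(\epsilon)=(\sum_z\epsilon_zY_z)^r$ and using \eqref{Kh}, we get $\|\sum_zv(z)Y_z\|_{2r}^{2r}\le Br^r$ whenever $\sum_zY_z^2\le1$. Hence $\Lambda(v)\le r(nB)^{1/r}$, and Proposition \ref{criterion} gives the second estimate. The last assertion is the case $r=3$.
\end{proof}

\subsection{Proof of Theorem B}

The next lemma replaces a family of $k$ matrices by one of $\ell$ matrices. The square function hardly increases, once a small error in $L_2$ has been removed.

\begin{lemma}\label{step}
Let $q,\ell$ be positive integers with $4q^{3/2}\le\ell^{1/8}$. Let $A=(\ell^{-1/2}\epsilon_{jz})$ be an $\ell\times k$ matrix in which the signs $\epsilon_{jz}$ are $4q$-wise independent. If $Y_1,\dots,Y_k$ are self-adjoint and $\sum_zY_z^2\le\beta$, then
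$$\sum_zA_{jz}Y_z=Y_j'+R_j\qquad(1\le j\le\ell)$$
for some self-adjoint random matrices satisfying
$$\sum_j(Y_j')^2\le(1+\ell^{-1/8})\beta\qquad\text{and}\qquad\sum_j\|R_j\|_2^2\le4\beta\,\ell^{-q/2}.$$
\end{lemma}

\begin{proof}
We may assume $\beta=1$. Put
$$G_j=\sum_z\epsilon_{jz}Y_z,\qquad S=\sum_zY_z^2,\qquad\Delta=\frac1\ell\sum_jG_j^2-S .$$
Since $\tau(\Delta^{2q})$ has degree $4q$ in the signs, we may estimate $\|\Delta\|_{2q}$ as if they were independent. The matrices $G_j^2$ are then independent with mean $S$. By symmetrization with new signs $\theta_j$ and two applications of \eqref{Kh},
$$\|\Delta\|_{2q}\le\frac2\ell\Big\|\sum_j\theta_jG_j^2\Big\|_{2q}\le\frac{2\sqrt q}\ell\Big\|\sum_jG_j^4\Big\|_q^{1/2}\le\frac{2\sqrt q}{\sqrt\ell}\,\|G_1\|_{4q}^2\le\frac{4q^{3/2}}{\sqrt\ell}\le\ell^{-3/8}.$$

We return to the given signs. Let $\delta=\ell^{-1/8}$, let $e$ be the spectral projection of $\Delta$ for $(-\infty,\delta]$, and let $f=1-e$. Define
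$$Y_j'=\ell^{-1/2}eG_je\qquad\text{and}\qquad R_j=\ell^{-1/2}(G_j-eG_je)=\ell^{-1/2}(fG_j+eG_jf).$$
Then $\sum_j(Y_j')^2\le e(S+\Delta)e\le1+\delta$. The two terms of $R_j$ are orthogonal with respect to $\tau$, so
$$\sum_j\tau(R_j^2)\le2\tau\big(f(S+\Delta)\big)\le2\tau\big(f(1+\Delta)\big)\le4\tau\big((\Delta/\delta)^{2q}\big).$$
Here we used that $1+t\le2(t/\delta)^{2q}$ for $t>\delta$. The mean of the right side is at most $4(\ell^{-1/4})^{2q}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $m<256$, we use Theorem A with $r=m$, noting that $m-1\le114\log m$. Assume $m\ge256$, and let $s\ge0$ be the largest integer with $m/2^s\ge32\log m$. Put $n_0=n-1$ and
$$n_i=2^{\lceil m/2^i\rceil},\qquad q_i=2^{i+2}\qquad(1\le i\le s).$$
We have $s\le\log m$, $q_i\le m$ and $n_i\ge m^{32}$. It follows that
\begin{equation}\label{param}
4q_i^{3/2}\le n_i^{1/8},\quad n_i^{-q_i/2}\le n^{-2},\quad\prod_{i=1}^s\big(1+n_i^{-1/8}\big)\le2,\quad\prod_{i=1}^s\Big(1+\frac2{n_i}\Big)\le\frac43 .
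\end{equation}
Let $A_i$ be an $n_i\times n_{i-1}$ matrix as in Lemma \ref{step}, with $q=q_i$. Let $\epsilon\in\{\pm1\}^{n_s}$ be $2m$-wise independent. We construct each of them by Lemma \ref{bch}, and take the product of the $s+1$ probability spaces as the set of inputs. Identifying $\R^{n_0}$ with $\R^{\F\setminus\{0\}}$, define
$$w=A_1^{\mathsf T}\cdots A_s^{\mathsf T}\epsilon,\qquad v_{x,a}(z)=\chi(az)w_x(z),\qquad M=M_v .$$

We first count the inputs. The logarithm of the size of the space carrying $A_i$ is at most
$$2q_i\log(2n_in_{i-1})\le2^{i+3}\big(3+3m2^{-i}\big)\le48m .$$
For $\epsilon$ it is at most $m\log(2n_s)\le m(64\log m+2)$, by the maximality of $s$. Altogether $\log N\le114\,m\log m$.

Next we estimate $\omega^*(M)$. For a fixed vector $\xi$, independence of order four gives
$$\E|A_i\xi|^2=|\xi|^2,\qquad\E|A_i\xi|^4\le(1+2/n_i)|\xi|^4,$$
and likewise $\E\langle\epsilon,\xi\rangle^2=|\xi|^2$ and $\E\langle\epsilon,\xi\rangle^4\le3|\xi|^4$. Thus $\E w(z)^2=1$ and $\E w(z)^4\le4$ by \eqref{param}. H\"older's inequality yields $\E|w(z)|\ge\frac12$, and Lemma \ref{lower} gives $\omega^*(M)\ge\frac14\sqrt{n-1}$.

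It remains to bound $\Lambda(v)$. Let $\sum_zY_z^2\le1$ and $G=\sum_zv(z)Y_z$. We view families of matrices as column vectors and set $Y^{(0)}_z=\chi(az)Y_z$, so that $G=\epsilon^{\mathsf T}A_s\cdots A_1Y^{(0)}$. Apply Lemma \ref{step} successively, conditioning at the $i$-th step on $a,A_1,\dots,A_{i-1}$. By \eqref{param} we obtain families $Y^{(i)}$ and $R^{(i)}$, depending only on $a,A_1,\dots,A_i$, such that
$$A_iY^{(i-1)}=Y^{(i)}+R^{(i)},\qquad\sum_j\big(Y_j^{(i)}\big)^2\le2,\qquad\sum_j\big\|R_j^{(i)}\big\|_2^2\le8n^{-2}.$$
Therefore
$$G=\epsilon^{\mathsf T}Y^{(s)}+\sum_{i=1}^s\epsilon^{\mathsf T}A_s\cdots A_{i+1}R^{(i)}=H_0+\sum_{i=1}^sH_i .$$
Since $\epsilon$ is independent of $Y^{(s)}$, \eqref{Kh} gives $\|H_0\|_{2m}^2\le2m$. Hence $[H_0]_n^2\le4m$ by \eqref{holder} with $r=m$. The random vector $A_{i+1}^{\mathsf T}\cdots A_s^{\mathsf T}\epsilon$ has orthonormal coordinates and is independent of $R^{(i)}$. Hence $\|H_i\|_2^2\le8n^{-2}$, and $[H_i]_n^2\le8/n$ by \eqref{holder} with $r=1$. We conclude that
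$$[G]_n\le2\sqrt m+s\sqrt{8/n}\le3\sqrt m .$$
So $\Lambda(v)\le9m$, and Proposition \ref{criterion} gives $\omega_\me(M)\le18m$.
\end{proof}

\begin{remark}
The construction can be stopped at any smaller $s\ge1$, with $\epsilon$ only $2^{s+1}$-wise independent. The same proof, with $r=2^s$ in the estimate of $H_0$, gives $N\le n^{48s+3}$ and $\omega_\me(M)\le C2^sn^{2^{-s}}$. Thus, for large $n$, a separation of order $n^{1/2-\eps}$ requires only $n^{O(\log(1/\eps))}$ inputs.
\end{remark}

\section{Optimality of the square root}\label{S3}

We now decompose an arbitrary state according to the size of its Schmidt coefficients. Pairs of comparable coefficients are simulated directly by maximally entangled states. Pairs of very different coefficients contribute a form which is small in a Hilbertian sense. Decompositions of this kind were used in \cite{JP} for functionals with nonnegative coefficients, where the loss is logarithmic in the dimension, and in \cite{CH} for approximate simulation. For functionals with arbitrary signs the second part cannot be discarded, and we simulate it with Clifford matrices.

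\subsection{Three elementary estimates}

We begin by passing to partial families.

\begin{lemma}\label{partial}
For every $M$ there is a functional $M'$, with the same inputs and outputs, such that $\|M'\|_\me\le4\omega_\me(M)$ and $|\langle M-M',P\rangle|\le3\omega_\me(M)$ for all quantum correlations $P$.
\end{lemma}

\begin{proof}
Fix an output $o$ for each party and put
$$(M')_{x,y}^{a,b}=M_{x,y}^{a,b}-M_{x,y}^{a,o}-M_{x,y}^{o,b}+M_{x,y}^{o,o}.$$
Then $\langle M-M',P\rangle$ is a signed sum of the values of $M$ at three correlations, obtained from $P$ by making one or both parties always answer $o$. These are product correlations, which arise for $D=1$. This proves the second estimate, and also that $\omega_\me(M')\le4\omega_\me(M)$. Now $M'$ vanishes when $a=o$ or $b=o$. So a partial family can be completed, by adding $1-\sum_aE_x^a$ to $E_x^o$, without changing the value of $M'$. Hence $\|M'\|_\me=\omega_\me(M')$.
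\end{proof}

\begin{lemma}\label{corner}
Let $e\le f$ be projections and let $E_x^a,F_y^b$ be measurement families in $\mathrm M_d$. The array $Q(a,b|x,y)=\tr(eE_x^afF_y^b)+\tr(fE_x^aeF_y^b)$ satisfies
$$|\langle M,Q\rangle|\le3\tr(f)\,\|M\|_\me .$$
\end{lemma}

\begin{proof}
Compressing everything to the range of $f$, we may assume that $f=1$ and $d=\tr(f)$. Then $Q=d\,\tau\big((eE_x^a+E_x^ae)F_y^b\big)$. It remains to note that
$$eE_x^a+E_x^ae=E_x^a+eE_x^ae-(1-e)E_x^a(1-e)$$
is a signed sum of three partial families.
\end{proof}

\begin{lemma}\label{clifford}
Let $Q(a,b|x,y)=\langle\xi_x^a,\zeta_y^b\rangle$ for vectors in a finite-dimensional real Hilbert space. If $\sum_a|\xi_x^a|\le\lambda$ and $\sum_b|\zeta_y^b|\le\mu$ for all $x$ and $y$, then $|\langle M,Q\rangle|\le4\lambda\mu\,\|M\|_\me$.
\end{lemma}

\begin{proof}
As in \cite{Ts}, anticommuting symmetries provide a linear map $c$ into self-adjoint matrices such that $c(\xi)^2=|\xi|^2$. By polarization, $\tau(c(\xi)c(\zeta))=\langle\xi,\zeta\rangle$. The positive and negative parts satisfy $0\le c(\xi)_\pm\le|\xi|$. Thus $c(\xi_x^a)_\pm/\lambda$ and $c(\zeta_y^b)_\pm/\mu$ are partial families, and we expand $Q$ into four terms.
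\end{proof}

\subsection{Proof of Theorem C}

Let $P(a,b|x,y)=\tr(\alpha E_x^a\alpha F_y^b)$, where $\alpha\ge0$ is diagonal and $\tr(\alpha^2)=1$. Let $M'$ be given by Lemma \ref{partial}. If $e_s$ is the spectral projection of $\alpha$ for $(s,\infty)$, we have
$$\alpha=\int_0^\infty e_s\,ds,\qquad\int_0^\infty\tr(e_s)\,ds=\|\alpha\|_1,\qquad\int_0^\infty s\tr(e_s)\,ds=\frac12 .$$
Here $\|\alpha\|_1=\sum_i\alpha_i$. It follows that
$$P=\iint_{0<s<t}Q_{s,t}\,ds\,dt,\qquad Q_{s,t}=\tr(e_tE_x^ae_sF_y^b)+\tr(e_sE_x^ae_tF_y^b).$$
Lemma \ref{corner} gives $|\langle M',Q_{s,t}\rangle|\le3\tr(e_s)\|M'\|_\me$, and $Q_{s,t}=0$ for $t\ge\|\alpha\|_\infty$. Integrating and using Lemma \ref{partial}, we obtain
$$|\langle M,P\rangle|\le\big(12\|\alpha\|_\infty\|\alpha\|_1+3\big)\omega_\me(M).$$
Since $1\le\|\alpha\|_\infty\|\alpha\|_1\le\sqrt d$, this proves ii).

For i), fix $T\ge1$ and write $P=P_1+P_2$, where $P_1$ is the integral over $s<t\le Ts$. Then
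\begin{equation}\label{near}
|\langle M',P_1\rangle|\le3\|M'\|_\me\int_0^\infty(T-1)s\tr(e_s)\,ds=\frac32(T-1)\|M'\|_\me .
\end{equation}
The remaining part is
$$P_2(a,b|x,y)=\langle E_x^a,F_y^b\rangle_\kappa,\qquad\text{with}\qquad\langle E,F\rangle_\kappa=\sum_{i,j}\kappa_{ij}E_{ij}\overline{F_{ij}} .$$
Here $\kappa_{ij}$ is the area of the set of $(s,t)\in(0,\alpha_i)\times(0,\alpha_j)$ with $t>Ts$ or $s>Tt$. This set is contained in two triangles, so
$$0\le\kappa_{ij}=\kappa_{ji}\le\frac{\alpha_i^2+\alpha_j^2}{2T}.$$
In particular $\langle\cdot,\cdot\rangle_\kappa$ is a real positive semidefinite form on self-adjoint matrices. For $0\le E\le1$ it satisfies
$$\langle E,E\rangle_\kappa\le T^{-1}\tr(\alpha^2E^2)\le T^{-1}\tr(\alpha^2E).$$
By the Cauchy--Schwarz inequality, $\sum_a\langle E_x^a,E_x^a\rangle_\kappa^{1/2}\le(K_A/T)^{1/2}$, and similarly for the $F_y^b$. Put $K=(K_AK_B)^{1/2}$. Lemma \ref{clifford} gives
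\begin{equation}\label{far}
|\langle M',P_2\rangle|\le\frac{4K}T\,\|M'\|_\me .
\end{equation}
With $T=2\sqrt K$, the estimates \eqref{near} and \eqref{far} add up to $(5\sqrt K-\frac32)\|M'\|_\me$. By Lemma \ref{partial}, $|\langle M,P\rangle|\le20\sqrt K\,\omega_\me(M)$. \qed

\medskip

The Theorem in the Introduction now follows from Theorem C, Theorem A with $r=\lceil1/\eps\rceil$, and Theorem B. We end with a statement for individual states. The logarithm of $\|\alpha\|_\infty\|\alpha\|_1$ is half the difference between the R\'enyi entropies of entanglement of orders $\frac12$ and $\infty$. Such differences control the communication cost of entanglement transformations \cite{HW}.

\begin{corollary}\label{spread}
If $\psi$ has Schmidt rank $d\ge2$ and Schmidt coefficients $\alpha$, then
$$\frac{\|\alpha\|_\infty\|\alpha\|_1}{2\log d+3}\le\sup_M\frac{\omega_\psi(M)}{\omega_\me(M)}\le15\,\|\alpha\|_\infty\|\alpha\|_1,$$
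where $M$ runs over the Bell functionals with $\omega_\me(M)\ne0$.
\end{corollary}

\begin{proof}
The upper bound is Theorem C. Let $\sigma=\|\alpha\|_\infty\|\alpha\|_1$ and choose $n=2^m\ge4$ with $d\le n\le2d$. Index the coefficients by $\F$, adding zeros if necessary, so that $\alpha_0$ is the largest. For the functional of Theorem A with $r=m$, Lemma \ref{lower} gives $\omega_\psi(M)\ge2(\sigma-1)$, while $\omega_\me(M)\le4m$ by \eqref{thmA}. A constant functional has ratio $1$. Hence the supremum is at least $\max\{1,(\sigma-1)/(2m)\}\ge\sigma/(2m+1)$.
\end{proof}

\end{document}
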